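# Sharp well-posedness for acoustic waves in a thin moving fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the low-frequency model of Bonnet-Ben Dhia, Duruflé and Joly for sound in a thin duct with shear profile $M$. For every bounded measurable $M$ and every $p\ge1$, we give an explicit necessary and sufficient condition for well-posedness with loss of $p$ derivatives and growth $t^p$. It improves the bounds $t^3$ and $t^4$ of Joly and Weder to the optimal $t^2$ and $t^3$. We also settle the conjecture that the absence of non-real eigenvalues implies well-posedness in Sobolev spaces. It is true for piecewise analytic profiles and false for $C^\infty$ increasing profiles. For general profiles the correct conclusion is local well-posedness in the Gevrey class 2.

## 1. Introduction

Let $M\in L^\infty(-1,1)$ be real, and put $a(f)=\frac12\int_{-1}^1 f\,dy$. We study

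$$(\partial_t+M(y)\partial_x)^2u=\partial_x^2\,a(u),\qquad u|_{t=0}=u^0,\quad \partial_tu|_{t=0}=u^1, \tag{1}$$

for $x\in\mathbb R$ and $|y|<1$. Let $H=L^2((-1,1),dy/2)$ and $X^s=H^s(\mathbb R;H)=L^2_y(H^s_x)$, with norm $\|\cdot\|_s$. The coefficients are real, so we may allow complex data.

**Definition.** Let $p\ge1$. Problem (1) is *well posed with loss $p$* if, for all $s\in\mathbb R$ and $(u^0,u^1)\in X^{s+p}\times X^{s+p-1}$, it has a unique solution $u\in C([0,\infty);X^s)\cap C^1([0,\infty);X^{s-1})$, and

$$\|u(t)\|_s+\|\partial_tu(t)\|_{s-1}\le C(1+t)^p\big(\|u^0\|_{s+p}+\|u^1\|_{s+p-1}\big).$$

Let $\nu$ be the image of $dy/2$ under $M$. For $\lambda=\xi+i\eta$ outside the support of $\nu$, set

$$D(\lambda)=1-\int\frac{d\nu(v)}{(v-\lambda)^2},\qquad Q(\lambda)=\int\frac{d\nu(v)}{|v-\lambda|^4}.$$

The norming factor of [2] is $1/(2D)$. We call $M$ *stable* if $D$ has no non-real zeros.

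### Previous results

The model was derived in [1], where stability was shown to be necessary for well-posedness. Its sufficiency is conjectured in [2, §1 and §3.2], following [1]. Joly and Weder [2] proved well-posedness in two cases.

* **(JW1)** Loss 3, if $M\in C^{3,\gamma}[-1,1]$ and neither $M'$ nor $M''$ vanishes.
* **(JW2)** Loss 4, if $M$ is continuous, piecewise linear, strictly monotone and stable, and the zeros of $D$ in the range of $M$ are simple.

They left open whether 3 is optimal, and they expected corners to cost one extra derivative. Their representation of the solution was developed into a numerical method in [3]. I know of no later improvement of these exponents. They also gave separate estimates for the mean $a(u)$, which I do not revisit.

For semigroups on a Hilbert space, a resolvent bound $O(\eta^{-\alpha})$ gives growth $O(t^\alpha)$, and for integer $\alpha$ this exponent cannot be lowered in general [4]. The recent refinement [5] gives the same bound when $\alpha>1$. For (JW1) and (JW2), this theory can only recover the exponents 3 and 4. Growth caused by embedded eigenvalues of the related Rayleigh operator is studied in [6].

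### New results

Let $\Pi f=a(f)\mathbf 1$. Define bounded operators $S(\tau)$ on $H$ by

$$(\partial_\tau+iM)^2S+\Pi S=0,\qquad S(0)=0,\quad S'(0)=I. \tag{2}$$

**Theorem 1 (exact criterion).** For every real $M\in L^\infty$ and every $p\ge1$, the following are equivalent.

* (a) Problem (1) is well posed with loss $p$.
* (b) There is $c>0$ such that $|D(\xi+i\eta)|\ge c\,\eta^{p+1}Q(\xi+i\eta)$ for $\xi\in\mathbb R$ and $0<\eta\le1$.
* (c) $\|S(\tau)\|\le C(1+|\tau|)^p$ for all real $\tau$.
* (d) For some $t_0>0$, $\|u(t_0)\|_0\le C\|u^1\|_{p-1}$.
* (e) For some $s$, $\|u(t)\|_0\le C(1+t)^p\|u^1\|_s$ for all $t\ge0$.

In (d) and (e), $u^0=0$, and $u^1\in X^0$ is arbitrary with compactly supported Fourier transform in $x$.

Condition (b) is a resolvent bound of order $p+1$, so Theorem 1 gains a full power over the general theory. By (d) and (e), when loss $p$ fails, the derivative count and the growth rate each fail separately.

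We call $\nu$ *unimodal* if $\nu=\alpha\delta_{v_0}+\rho\,dv$, with $\rho$ nondecreasing on $(-\infty,v_0)$ and nonincreasing on $(v_0,\infty)$.

**Theorem 2 (optimal exponents).**

1. If $\nu$ is unimodal, then (1) is well posed with loss 3. This includes every bounded convex or concave profile.
2. If $M$ is Lipschitz, and $M''\ge c>0$ or $M''\le -c<0$ as a distribution, then (1) is well posed with loss 2.
3. If $\nu$ has a nonzero absolutely continuous part, no loss $p<2$ is possible.
4. Let $M$ be stable and strictly monotone. Suppose it is either continuous and piecewise linear, or $C^\infty$ with $M'\ne0$ on $[-1,1]$. Let $m\le\infty$ be the supremum of the orders of the zeros of $D(\cdot+i0)$ in the interior of the range of $M$, with $m=0$ if there are none. Then loss $p$ holds if and only if $p\ge 2+m$.

In particular, **the optimal loss is 2 for every profile in (JW1), and 3 for every non-affine profile in (JW2).**

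Parts 1 and 2 do not require monotonicity. For example, part 2 covers Poiseuille flow.

Let $G_\delta=\{f: e^{\delta\sqrt{|k|}}\hat f\in L^2(\mathbb R;H)\}$. For $\delta>0$ these are Gevrey spaces of order 2.

**Theorem 3 (the conjecture).**

1. For every stable $M\in L^\infty$, we have $\|S(\tau)\|\le Ce^{14\sqrt{|\tau|}}$ with an absolute constant $C$. Data in $G_\delta\times G_\delta$ give $u(t)\in G_{\delta-14\sqrt t}$.
2. Suppose $M$ is stable and piecewise analytic, with finitely many pieces, each analytic up to its endpoints. Then (1) is well posed with some finite loss.
3. There are stable $C^\infty$ profiles, arbitrarily $C^1$-close to $M(y)=y$, with the following property for some $c_0>0$. For all $t>0$, $s\in\mathbb R$ and $0<\delta<c_0\sqrt t$, some data $u^0=0$, $u^1\in G_\delta$ give $u(t)\notin X^s$.
4. Every real $p\ge2$ is the optimal loss of some stable $C^2$ profile with $M'>0$. If $p$ is an integer, the profile can be taken $C^\infty$.

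Part 3 disproves the conjecture. It also shows that the Gevrey order and the rate $\sqrt t$ in part 1 are optimal.

The main new tool is the weighted inequality of Section 3.

## 2. Fourier–Laplace reduction

We follow the reduction in [2], but keep the whole solution operator. After Fourier transformation in $x$, (1) is an ordinary differential equation with bounded operator coefficients on each bounded range of $k$. Its unique solution is

$$\hat u(k,t)=S'(kt)\hat u^0+S(kt)\big(2iM\hat u^0+k^{-1}\hat u^1\big), \tag{3}$$

since $S''(0)=-2iM$. This proves uniqueness in all the classes above, and defines $u(t)$ in Theorem 3. Also $S(-\tau)f=-\overline{S(\tau)\bar f}$, so it suffices to bound $S(\tau)$ for $\tau\ge0$.

On an interval of length $h$, we have $\sup\|S'\|\le 2h^{-1}\sup\|S\|+h\sup\|S''\|$. Equation (2) gives $\|S''\|\le C(\|S'\|+\|S\|)$. Taking $h$ small, we obtain

$$\|S'(\tau)\|+\|S''(\tau)\|\le C\sup_{|\tau'-\tau|\le1}\|S(\tau')\|. \tag{4}$$

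Put $e_\lambda=(M-\lambda)^{-2}$. For large $\eta$, the Laplace transform of (2) gives

$$\int_0^\infty e^{i\lambda\tau}S(\tau)f\,d\tau=\big(\Pi-(M-\lambda)^2\big)^{-1}f=-e_\lambda f-\frac{a(e_\lambda f)}{D(\lambda)}\,e_\lambda. \tag{5}$$

For non-real $\lambda$, this inverse exists exactly when $D(\lambda)\neq0$, because otherwise $e_\lambda$ lies in the kernel. The last term of (5) is a rank-one operator of norm $Q/|D|$.

Suppose $S$ grows subexponentially. By analytic continuation, the integral in (5) is then an inverse of $\Pi-(M-\lambda)^2$ for every $\eta>0$. Hence $M$ is stable and

$$K(\eta):=\sup_{\xi\in\mathbb R}\frac{Q(\xi+i\eta)}{|D(\xi+i\eta)|}\le \eta^{-2}+\int_0^\infty e^{-\eta\tau}\|S(\tau)\|\,d\tau. \tag{6}$$

Conversely, suppose $M$ is stable. The rank-one term is holomorphic for $\eta>0$ and is $O(|\lambda|^{-4})$ at infinity. We may therefore invert (5) and shift the contour. For all $\eta>0$ and $\tau\geq0$,

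$$S(\tau)f=\tau e^{-i\tau M}f-\frac1{2\pi}\int_{\mathbb R+i\eta}e^{-i\lambda\tau}\,\frac{a(e_\lambda f)}{D(\lambda)}\,e_\lambda\,d\lambda. \tag{7}$$

## 3. A weighted inequality for arbitrary measures

In this section all constants are absolute. Let $\mu\neq0$ be a finite positive measure on $\mathbb R$, and set

$$\varphi(x)=\frac1{1+x^2},\qquad P=\varphi*\mu,\qquad W=|1-P|+|P'|+\varphi^2*\mu.$$

**Proposition 4.** For every nonnegative $F\in L^2(\mu)$,

$$\int_{\mathbb R}\Big(\int\varphi(x-v)F(v)\,d\mu(v)\Big)^2\frac{dx}{W(x)}\le C\int F^2\,d\mu.$$

With $P$ in place of $W$, this follows at once from Cauchy–Schwarz. The difficulty is the set where $P$ is nearly 1 and nearly stationary. The first lemma shows that this set is small.

For $z\in\mathbb R$ and $r\ge1$, put $q(z,r)=\int(r+|v-z|)^{-4}d\mu(v)$.

**Lemma 5.** $\displaystyle\int_{z-r}^{z+r}W^{-3/4}dx\le C\,q(z,r)^{-3/4}$.

*Proof.* Write $q=q(z,r)$. On $[z-r,z+r]$ we have $W\ge\varphi^2*\mu\ge q/16$. We claim that

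$$|E_w|\le C\sqrt{w/q},\qquad E_w:=\{x\in[z-r,z+r]:W(x)\le w\}. \tag{8}$$

The lemma follows by summing over the levels $w=2^jq/16$, $j\ge0$.

Assume $E_w$ is nonempty. Let $a_1<\dots<a_N$ be a maximal subset of $E_w$ with mutual distances at least 2. Then $|E_w|\le4N$, so it suffices to prove $N^2q\le Cw$. This is clear for $N=1$.

Take any subfamily of $n$ of these points. Until (11), indices range over that subfamily. Put
$$k_i(v)=(v-a_i)^{-1},\qquad \Omega=\{v:|v-a_i|\ge1\text{ for all }i\}.$$
Since $\varphi^2*\mu(a_j)\le w$, we have $\mu([a_j-1,a_j+1])\le4w$. By the separation of the points,

$$\int_{\Omega^c}(\varphi+|\varphi'|)(a_i-v)\,d\mu(v)\le Cw.$$

On $\Omega$, each of $|k_i^2-\varphi(a_i-v)|$, $|2k_i^3-\varphi'(a_i-v)|$ and $k_i^4$ is at most $6\varphi(a_i-v)^2$. Thus $W(a_i)\le w$ implies

$$\int_\Omega k_i^2\,d\mu=1+O(w),\qquad \int_\Omega k_i^3\,d\mu=O(w),\qquad\int_\Omega k_i^4\,d\mu=O(w). \tag{9}$$

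Let $R=\sum_ik_i$, $h_i=\sum_{j\ne i}(a_i-a_j)^{-1}$ and $g_i=\sum_{j\ne i}(a_i-a_j)^{-2}$. Near $a_i$ we have $R=k_i+h_i-g_i(v-a_i)+O((v-a_i)^2)$. So the partial fraction expansion of $R^3$ is

$$R^3=\sum_i\big(k_i^3+3h_ik_i^2+3(h_i^2-g_i)k_i\big).$$

Since $R^3=O(v^{-3})$ at infinity, $\sum_i(h_i^2-g_i)=0$. Separation gives $g_i\le\pi^2/12<1$. Hence $\sum h_i^2\le n$ and $\sum|h_i|\le n$. Differentiating the expansion gives

$$R^2\sum_ik_i^2=\sum_i\big(k_i^4+2h_ik_i^3+(h_i^2-g_i)k_i^2\big). \tag{10}$$

Integrate (10) over $\Omega$ and use (9). The main terms cancel because $\sum_i(h_i^2-g_i)=0$, leaving

$$\int_\Omega R^2\sum_ik_i^2\,d\mu\le Cnw. \tag{11}$$

Now let $n=\lfloor N/2\rfloor$ and apply (11) to $a_1,\dots,a_n$. The half-line $v\ge a_n+1$ lies in $\Omega$, and on it every $k_i$ is at least $(r+|v-z|)^{-1}$. Therefore

$$n^2\int_{v\ge a_n+1}(r+|v-z|)^{-4}d\mu(v)\le Cw.$$

The subfamily $a_{n+1},\dots,a_N$ gives the same bound on $v\le a_{n+1}-1$, with $N-n$ in place of $n$. These two half-lines cover $\mathbb R$, and $n,N-n\ge N/3$. So $N^2q\le Cw$. ∎

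The second lemma compares two points. Let $\mathcal D=\{1,2,4,\dots\}$ and

$$\gamma(x,r)=\frac1r\Big(W(x)+\int_{|v-x|\le3r}\varphi(x-v)^{3/2}d\mu(v)\Big).$$

**Lemma 6.** We have $\sum_{r\in\mathcal D}\gamma(x,r)\le CW(x)$. If $r\geq 1$ and $|x'-x|\le r$, then

$$\int_{|v-x|\le3r}\varphi(x'-v)\,d\mu(v)\le W(x')+6r^2\gamma(x,r).$$

*Proof.* The first claim follows from $\sum_{r\in\mathcal D,\ 3r\ge|v-x|}r^{-1}\le C\varphi(x-v)^{1/2}$.

For the second, the definition of $W$ gives

$$P(x')-P(x)-(x'-x)P'(x)\le W(x')+rW(x).$$

The left side is the $\mu$-integral of $\varphi(x'-v)-\varphi(x-v)-(x'-x)\varphi'(x-v)$. For $|v-x|>3r$ this integrand is nonnegative, because $\varphi$ is convex on each component of $\mathbb R\setminus(-1,1)$. For $|v-x|\le3r$ it is at least $\varphi(x'-v)-6r\varphi(x-v)^{3/2}$, because there $\varphi\le4r\varphi^{3/2}$ and $|\varphi'|\le2\varphi^{3/2}$. ∎

*Proof of Proposition 4.* Let $r(x,v)$ be the least $r\in\mathcal D$ with $r\ge|x-v|$. Then $\varphi(x-v)\le4r(x,v)^{-2}$.

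Let $\ell(v)$ be the least $\ell\in\mathcal D$ for which

$$\mu([v-2\ell,v+2\ell])>20\,\ell^2\min_{|x'-v|\le\ell}W(x'), \tag{12}$$

with $\ell(v)=\infty$ if there is none. This is a Borel function. Split

$$\int\varphi(x-v)F(v)\,d\mu(v)=T_-F(x)+\sum_{j\ge0}T_jF(x),$$

where $T_-$ integrates over $r(x,v)<\ell(v)$, and $T_j$ over $r(x,v)=2^j\ell(v)$.

*Step 1: the term $T_-$.* Fix $x$, and let $U_r=\{v:r(x,v)=r<\ell(v)\}$. If $v\in U_r$, then $U_r\subset[v-2r,v+2r]$, and (12) fails for $\ell=r$. So $\mu(U_r)\le20r^2W(x)$, and

$$\sum_{r\in\mathcal D}\int_{U_r}\varphi(x-v)^{5/4}d\mu(v)\le CW(x).$$

By Cauchy–Schwarz, $(T_-F)^2/W\le C\,\varphi^{3/4}*(F^2\mu)$. Since $\varphi^{3/4}$ is integrable, $T_-$ satisfies the required bound.

*Step 2: a mass bound for $T_j$.* Fix $j$ and $x$. Put

$$V_r=\{v:r(x,v)=r=2^j\ell(v)\},\qquad m_r=r^{-4}\mu(V_r),\qquad t_r=\sum_{r'\in\mathcal D,\ r'\ge r}m_{r'}.$$

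Let $v\in V_r$ and $\ell=2^{-j}r$, and let $x'$ attain the minimum in (12). Then $|x'-x|\le2r$. The interval $[v-2\ell,v+2\ell]$ lies in $[x-3r,x+3r]$, and on it $\varphi(x'-\cdot)\ge1/(10\ell^2)$. Lemma 6 with radius $2r$ gives

$$\frac{\mu([v-2\ell,v+2\ell])}{10\ell^2}\le W(x')+24r^2\gamma(x,2r).$$

By (12), $W(x')$ is less than half of the left side. Hence $\mu([v-2\ell,v+2\ell])\le C\ell^2r^2\gamma(x,2r)$.

Divide $[x-r,x+r]$ into $2^j$ intervals of length $2\ell$. The last bound applies to each one that meets $V_r$. It follows that $m_r\le C2^{-j}\gamma(x,2r)$. By Lemma 6,

$$t_1\le C2^{-j}W(x). \tag{13}$$

*Step 3: summation.* If $v\in V_r$ and $v'\in V_{r'}$ with $r'\ge r$, then $r+|v-v'|\le3r'$. So $q(v,r)\ge t_r/81$ on $V_r$. When $m_r>0$, we also have $m_rt_r^{-3/4}\le\int_{t_{2r}}^{t_r}t^{-3/4}dt$. Therefore

$$\sum_{r\in\mathcal D}\int_{V_r}\varphi(x-v)^2q(v,r)^{-3/4}d\mu(v)\le C\sum_{m_r>0}m_rt_r^{-3/4}\le Ct_1^{1/4}.$$

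Cauchy–Schwarz and (13) now give

$$\frac{(T_jF(x))^2}{W(x)}\le\frac{C2^{-j/4}}{W(x)^{3/4}}\int_{|x-v|\le2^j\ell(v)<\infty}F(v)^2\,q(v,2^j\ell(v))^{3/4}\,d\mu(v).$$

Integrate in $x$, and apply Lemma 5 for each $v$. This yields $\int(T_jF)^2W^{-1}dx\le C2^{-j/4}\int F^2d\mu$. Minkowski's inequality completes the proof. ∎

## 4. Proof of Theorem 1

Fix $\eta>0$. Define $\mu(A)=\eta^{-2}\nu(\eta A)$, and write $\lambda=\eta(x+i)$. Separating real and imaginary parts gives

$$\eta^2Q(\lambda)=\varphi^2*\mu(x),\qquad D(\lambda)=1-P(x)+2\,\varphi^2*\mu(x)-iP'(x).$$

Thus $W(x)\le3\big(|D(\lambda)|+\eta^2Q(\lambda)\big)$.

Given $f\in H$, write the conditional expectation of $|f|$ given $M$ as $F(M/\eta)$. Then $|a(e_\lambda f)|\le\varphi*(F\mu)(x)$ and $\int F^2d\mu\le\eta^{-2}\|f\|^2$. Since $d\xi=\eta\,dx$, Proposition 4 gives

$$\int_{\mathbb R}\frac{|a(e_\lambda f)|^2}{|D(\lambda)|+\eta^2Q(\lambda)}\,d\xi\le\frac C\eta\|f\|^2. \tag{14}$$

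Suppose $M$ is stable. On the line $\operatorname{Im}\lambda=\eta$,

$$\frac1{|D|}\le\frac{1+\eta^2K(\eta)}{|D|+\eta^2Q}.$$

Pair (7) with $g\in H$, apply Cauchy–Schwarz, and use (14) for $f$ and $\bar g$. We obtain, with an absolute constant $C$,

$$\|S(\tau)\|\le\tau+Ce^{\eta\tau}\big(\eta^{-1}+\eta K(\eta)\big)\qquad(\tau\ge0,\ \eta>0). \tag{15}$$

**(b) ⇒ (c).** Since $|1-D|\le\eta^{-2}$, there are no zeros with $\eta>1$. So (b) implies stability and $K(\eta)\le C\eta^{-p-1}$ for $\eta\le1$. Take $\eta=1/(1+\tau)$ in (15).

**(c) ⇒ (b).** This follows from (6).

**(c) ⇒ (a).** By (4), $S'$ and $S''$ obey the same bound as $S$. Since $S(0)=0$, we also have $\|k^{-1}S(kt)\|\le Ct(1+|k|t)^{p-1}$. Insert these bounds in (3) and in its time derivative, and use $1+|k|t\le(1+t)(1+|k|)$. Plancherel's theorem gives the estimate. Dominated convergence gives the regularity in time.

**(a) ⇒ (d) and (e).** This is immediate.

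**(d) or (e) ⇒ (c).** A Fourier multiplier on $L^2(\mathbb R;H)$ with norm-continuous symbol has norm equal to the supremum of the norms of the symbol. So (d) gives $\|S(kt_0)\|\le C|k|(1+|k|)^{p-1}$ for all $k$. Likewise (e), evaluated at $k=1$, gives $\|S(t)\|\le C(1+t)^p$. ∎

## 5. Proof of Theorem 2

Condition (b) is unchanged if we add a constant to $M$ or replace $M$ by $-M$.

**Part 1.** The spectral stability of one-bump distributions is classical; see [7] for the related Vlasov–Dirac–Benney equation. We need a quantitative version.

Take $v_0=0$. We use Khinchine's representation: $\nu$ is the mixture of the uniform laws on the segments from $0$ to $z$, with mixing probability $\sigma=\alpha\delta_0+|z|\,|d\rho|(z)$. This follows by writing $\rho(v)=|d\rho|((v,\infty))$ for almost every $v>0$, and similarly for $v<0$.

Since $\int_0^1(\theta z-\lambda)^{-2}d\theta=1/(\lambda(\lambda-z))$, we have

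$$\lambda D(\lambda)=\lambda+\int\frac{d\sigma(z)}{z-\lambda}.$$

Taking imaginary parts gives

$$|\lambda|\,|D(\lambda)|\ge\eta(1+B),\qquad B:=\int\frac{d\sigma(z)}{|z-\lambda|^2}. \tag{16}$$

We split the integral $\int|v-\lambda|^{-2}d\nu$ at $|v|=|\lambda|/2$. By the mixture representation,

$$|\lambda|\int_{|v|<|\lambda|/2}\frac{d\nu(v)}{|v-\lambda|^2}\le\frac{4\nu(\{|v|<|\lambda|/2\})}{|\lambda|}=\int\frac{4\,d\sigma(z)}{\max(|\lambda|,2|z|)}\le\int\frac{6\,d\sigma(z)}{|z-\lambda|}\le3(1+B). \tag{17}$$

Unimodality gives $\rho(v)\le1/|v|$, so

$$|\lambda|\int_{|v|\ge|\lambda|/2}\frac{d\nu(v)}{|v-\lambda|^2}\le2\int\frac{|v|\rho(v)}{|v-\lambda|^2}\,dv\le\frac{2\pi}\eta. \tag{18}$$

Now $Q\le\eta^{-2}\int|v-\lambda|^{-2}d\nu$. Thus (16)–(18) give $K(\eta)\le3\eta^{-3}+2\pi\eta^{-4}$, which is (b) with $p=3$.

If $M$ is convex, the length of the interval $\{M\le v\}$ is a concave function of $v>\inf M$. Hence $\nu$ is unimodal with $v_0=\inf M$.

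**Part 2.** Assume $M''\ge c$, $|M'|\le L$ and $\min M=0$. Each monotone branch of $M$ contributes $1/(2|M'|)$ to $\rho$ on its range, and zero beyond it. At points of differentiability on one branch, with $0<M(y_1)<M(y_2)$,

$$\log\frac{|M'(y_2)|}{|M'(y_1)|}\ge\frac{c|y_2-y_1|}{L}\ge\kappa\big(M(y_2)-M(y_1)\big),\qquad\kappa=\frac c{L^2}.$$

So $e^{\kappa v}\rho(v)$ is nonincreasing on $(0,\infty)$, and $d\sigma\ge\kappa|v|\rho\,dv$. The middle term of (18) is therefore at most $2B/\kappa$. This gives $K(\eta)\le(3+2/\kappa)\eta^{-3}$, which is (b) with $p=2$.

**Part 3.** On a set of points $\xi_0$ of positive Lebesgue measure, $\nu([\xi_0-\eta,\xi_0+\eta])/\eta$ has a positive limit as $\eta\to0$. In any nontangential cone at such a point, $Q\ge c\eta^{-3}$ for small $\eta$. If (b) held with $p<2$, then $|1/D|\le C\eta^{2-p}\to0$ in these cones.

The Luzin–Privalov theorem [8] says that a holomorphic function on a half-plane with nontangential limit zero on a set of positive measure vanishes identically. This is impossible for $1/D$.

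**Part 4.** We first simplify the criterion.

**Lemma 7.** Suppose $\nu$ is supported on a compact interval $J$ and has a density bounded above and below by positive constants on $J$. Then loss $p$ holds if and only if

$$|D(\xi+i\eta)|\ge c\,\eta^{p-2}\qquad(\xi\in J,\ 0<\eta\le1).$$

*Proof.* Let $0<\eta\le1$. We have $Q\le C\eta^{-3}$ for all $\xi$, and $Q\ge c\eta^{-3}$ for $\xi\in J$. For $\xi\notin J$,

$$|\operatorname{Im}D(\lambda)|=2\eta\int\frac{|v-\xi|}{|v-\lambda|^4}\,d\nu(v)\ge c\,\eta^2Q(\lambda).$$

This is clear if $\operatorname{dist}(\xi,J)\ge\eta$. Otherwise $J$ contains an interval of length $c\eta$ on which $c\eta\le|v-\xi|\le2\eta$, so the integral is at least $c\eta^{-2}$. Thus (b) holds automatically for $\xi\notin J$. ∎

Now let $J=[M_-,M_+]$ be the range of $M$. In the piecewise linear case, $D$ is rational, with simple poles at the jumps of $\rho$. In the smooth case,

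$$D(\lambda)=1+\Big[\frac{\rho(v)}{v-\lambda}\Big]_{v=M_-}^{v=M_+}-\int_J\frac{\rho'(v)}{v-\lambda}\,dv.$$

The Cauchy integral of a function that is smooth on an open interval extends smoothly to that interval from each side. This is the Plemelj–Privalov theorem, stated in [2, §3.3], applied after localization and integration by parts. At $M_\pm$ the integral above is at most logarithmic. So in both cases $|D|\to\infty$ at $M_\pm$.

Near a boundary zero $\xi_0$ of finite order $l$, Taylor's formula gives $|D(\lambda)|\asymp|\lambda-\xi_0|^l$ in the upper half-plane. At a zero of infinite order, $D(\xi_0+i\eta)=O(\eta^l)$ for every $l$. By stability and compactness, the inequality of Lemma 7 holds exactly when $p-2\ge m$. This proves part 4.

**The classes (JW1) and (JW2).** Parts 2 and 3 cover (JW1). For a profile in (JW2) with $n\ge1$ corners, $D$ has $n+2$ simple poles and $D(\infty)=1$. It therefore has $n+2$ zeros counted with multiplicity, all real. Since $D'\neq0$ on $\mathbb R\setminus J$, at most two of them lie outside $J$. So $m=1$, and the optimal loss is 3. ∎

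## 6. Proof of Theorem 3

### Part 1: the Gevrey bound

Fix $\xi$. In the disc $|\lambda-\xi-2i|<2$, we have $|\lambda-\xi|<4$ and $|\lambda-\xi|^2<4\operatorname{Im}\lambda$. Since $|1-D|\le(\operatorname{Im}\lambda)^{-2}$, the function $|(\lambda-\xi)^4D(\lambda)|$ is at most $272$ in the disc. At the centre it is at least $12$.

By stability, $\log\big(272/|(\lambda-\xi)^4D(\lambda)|\big)$ is harmonic and nonnegative in the disc. For $0<\eta\le1$, Harnack's inequality bounds its value at $\xi+i\eta$ by $(4/\eta)\log(272/12)<13/\eta$. Since $Q\le\eta^{-4}$, we get $K(\eta)\le e^{13/\eta}$.

Taking $\eta=\min(1,\tau^{-1/2})$ in (15) proves the bound on $S$. The statement about $G_\delta$ follows from (3) and (4).

### Part 2: piecewise analytic profiles

Fix $\xi_0\in\mathbb R$. We claim that in a small upper half-disc at $\xi_0$,

$$D(\lambda)=A(\zeta)+B(\zeta)\log\zeta,\qquad\zeta=(\lambda-\xi_0)^{1/n}, \tag{19}$$

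for some integer $n\geq1$ and some functions $A,B$ meromorphic at 0.

Pieces on which $M$ is constant contribute rational functions. On the other pieces, $M=\xi_0$ at finitely many points, counting endpoints. Away from these points the contribution is holomorphic at $\xi_0$.

On a short one-sided neighbourhood of such a point, an analytic change of variable gives $M-\xi_0=\pm s^l$, $0\le s\le\delta$. Its contribution is the $\lambda$-derivative of

$$\int_0^\delta\frac{g(s)\,ds}{s^l\mp(\lambda-\xi_0)},$$

where $g$ is holomorphic on $|s|<2\delta$. By partial fractions, this integral is the sum, over the roots of $w^l=\pm(\lambda-\xi_0)$, of

$$\frac{w^{1-l}}{l}\Big(\int_0^\delta\frac{g(s)-g(w)}{s-w}\,ds+g(w)\log(\delta-w)-g(w)\log(-w)\Big).$$

Let $n$ be a common multiple of the orders $l$. Each root $w$ is a constant multiple of $\zeta^{n/l}$, so each term has the form (19). That form is preserved by $\partial_\lambda$, which proves the claim.

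Since $D\not\equiv0$, we can write $(A,B)=\zeta^j(A_0,B_0)$, with $A_0,B_0$ holomorphic and not both zero at 0. Then $|A_0+B_0\log\zeta|$ is bounded below near 0. So $|D|\ge c\eta^N$ near $\xi_0$, for some $N\geq0$.

By stability, compactness and $D(\infty)=1$, such a bound holds throughout $0<\eta\le1$. Since $Q\le\eta^{-4}$, condition (b) holds with $p=N+3$.

### Parts 3 and 4: construction of profiles

We prescribe $D$ and then recover $M$. This inverse approach is in the spirit of B. S. Pavlov's examples of non-selfadjoint Schrödinger operators.

*Step 1: a zero-free factor.* Let $\psi$ be real and smooth on $(0,1]$, zero near 1, with $\int_0^1\psi=0$. On $(0,\frac12]$ we require one of

$$\text{(A)}\quad\psi(s)=1+\sqrt s,\qquad\qquad\text{(B)}\quad\psi(s)=\beta s,\quad\beta>0.$$

For $z\notin[-1,1]$, define

$$h(z)=\int_0^1\frac{\psi(s)}{s^2-z^2}\,ds=\frac1{2z}\int_{-1}^1\frac{\psi(|s|)}{s-z}\,ds,\qquad E(z)=e^{-h(z)}.$$

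The function $E$ is holomorphic, even and zero-free, and $E(\bar z)=\overline{E(z)}$. Since $\int\psi=0$, we have $E=1+O(z^{-4})$ at infinity. By Plemelj–Privalov, $h$ extends smoothly from above to $\mathbb R\setminus\{0\}$.

To study $z=0$, put $\zeta=-iz$. Then $\operatorname{Re}\zeta\ge0$ on the closed upper half-plane. Below, $h_0$ denotes a function holomorphic for $|z|<\frac12$.

In case (A), comparison with $\int_0^\infty(1+\sqrt s)(s^2+\zeta^2)^{-1}ds$ gives

$$E(z)=\exp\Big(-\frac\pi{2\zeta}-\frac\pi{\sqrt{2\zeta}}-h_0(z)\Big). \tag{20}$$

Here $\operatorname{Re}(1/\zeta)\ge0$ and $\operatorname{Re}(\pi/\sqrt{2\zeta})\ge\frac\pi2|z|^{-1/2}$. So $E$ and all its derivatives tend to zero as $z\to0$ in the closed upper half-plane.

In case (B), integration over $(0,\frac12)$ gives

$$E(z)=\zeta^\beta e^{-h_0(z)}. \tag{21}$$

In both cases $E$ extends continuously from above to $\mathbb R$. Its boundary value $E_+$ vanishes only at 0. Moreover, $E_+$ is $C^\infty$ in case (A), and in case (B) when $\beta$ is an integer.

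*Step 2: recovering the profile.* The profile $M(y)=y$ has dispersion function $D_0(\lambda)=1-(\lambda^2-1)^{-1}$, whose zeros are $\pm\sqrt2$. For small $\varepsilon>0$, put

$$D_\varepsilon(\lambda)=D_0(\lambda)\,E(\lambda/\varepsilon).$$

This function has no non-real zeros. Its singularities are simple poles at $\pm1$ and a cut along $[-\varepsilon,\varepsilon]$, on which it has continuous boundary values. Cauchy's formula gives

$$D_\varepsilon(\lambda)=1-\frac{E(1/\varepsilon)}{\lambda^2-1}+\int_{-\varepsilon}^{\varepsilon}\frac{j(v)}{v-\lambda}\,dv,\qquad j(v)=\frac1\pi D_0(v)\operatorname{Im}E_+(v/\varepsilon).$$

The function $j$ is odd, supported in $[-\varepsilon,\varepsilon]$, and bounded uniformly in $\varepsilon$. So its primitive $j_1(v)=\int_{-\infty}^vj$ is even, is supported in $[-\varepsilon,\varepsilon]$, and is $O(\varepsilon)$. Integration by parts gives

$$D_\varepsilon(\lambda)=1-\int_{-1}^1\frac{\rho(v)}{(v-\lambda)^2}\,dv,\qquad\rho=\tfrac12E(1/\varepsilon)-j_1.$$

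As $\varepsilon\to0$, $\rho\to\frac12$ uniformly. Also $\int_{-1}^1\rho=1$, because $D_\varepsilon=1-\lambda^{-2}+O(\lambda^{-4})$.

Let $M_\varepsilon:[-1,1]\to[-1,1]$ be the inverse of $v\mapsto2\int_0^v\rho$. Its measure $\nu$ has density $\rho$, so its dispersion function is $D_\varepsilon$, and it is stable. It is $C^2$, and it is $C^\infty$ whenever $E_+$ is. Finally, $M_\varepsilon(0)=0$ and $M_\varepsilon'=1/(2\rho\circ M_\varepsilon)\to1$ uniformly.

*Step 3: proof of part 4.* In case (B), (21) gives $|D_\varepsilon(\lambda)|\ge c|\lambda|^\beta\geq c\eta^\beta$ for $|\xi|\le1$ and $0<\eta\le1$. It also gives $|D_\varepsilon(i\eta)|\asymp\eta^\beta$. By Lemma 7, the optimal loss is $2+\beta$. The value 2 is attained by (JW1).

*Step 4: proof of part 3.* In case (A), (20) gives $|D_\varepsilon(i\eta)|\le Ce^{-\pi\varepsilon/(2\eta)}$ for small $\eta$. Since $Q(i\eta)\ge\frac14$, it follows that

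$$K(\eta)\ge c\,e^{\pi\varepsilon/(2\eta)}.$$

Suppose that $\|S(\tau)\|\le Ce^{b\sqrt\tau}$ for some $b>0$. Using $b\sqrt\tau\le\eta\tau/2+b^2/(2\eta)$ in (6), we find

$$K(\eta)\le\eta^{-2}+C\eta^{-1}e^{b^2/(2\eta)}.$$

Letting $\eta\to0$ forces $b\ge c_0:=\sqrt{\pi\varepsilon}$.

Now fix $t>0$, $s\in\mathbb R$ and $0<\delta<c_0\sqrt t$. Suppose that every $u^1\in G_\delta$, with $u^0=0$, gives $u(t)\in X^s$. By (3) and the closed graph theorem,

$$\|S(kt)\|\le C(1+|k|)^{1-s}e^{\delta\sqrt{|k|}}.$$

Then $\|S(\tau)\|\le Ce^{b\sqrt\tau}$ for any $b\in(\delta/\sqrt t,c_0)$, a contradiction. ∎

## References

1. A.-S. Bonnet-Ben Dhia, M. Duruflé, P. Joly, L. Joubert, *Stability of acoustic propagation in 2D duct flows: a low frequency approach*, Math. Models Methods Appl. Sci. 21 (2011), 1121–1151.
2. P. Joly, R. Weder, *Analysis of acoustic wave propagation in a thin moving fluid*, SIAM J. Appl. Math. 70 (2010); arXiv:0907.5562.
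3. L. Joubert, P. Joly, *A low frequency model for acoustic propagation in a 2D flow duct: numerical computation*, Commun. Comput. Phys. 11 (2012), 508–524.
4. J. Rozendaal, M. Veraar, *Sharp growth rates for semigroups using resolvent bounds*, arXiv:1712.00692, Theorem 1.1 and Example 3.5.
5. F. Dell'Oro, A. Farina, V. Pata, *Unified growth rates for operator semigroups under generalized Kreiss conditions*, arXiv:2608.16217.
6. H. Li, S. Ren, Y. Wang, G. Zhang, *Instability of shear flows with neutral embedded eigenvalues*, arXiv:2602.07807.
7. C. Bardos, N. Besse, *The Cauchy problem for the Vlasov–Dirac–Benney equation and related issues in fluid mechanics and semi-classical limits*, Kinet. Relat. Models 6 (2013), 893–917.
8. P. Koosis, *Introduction to $H_p$ Spaces*, 2nd ed., Cambridge University Press, 1998, Chapter III.
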